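\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\ov}{\overline}
\newcommand{\sep}[3]{#1\,|\,#2\,|\,#3}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{conj}{Conjecture}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}

\title{Linearly many lines in weighted graphs\\ and geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n$ points has at least $n$ lines unless one line
contains all the points. The best general bound in the literature is $\Omega(n^{2/3})$.
We obtain the conjectured order of magnitude in two settings.
A weighted graph with edge lengths in $[1,W]$ and no universal line has $\Omega(n/W)$ lines, and
for every fixed $W>1$ the linear order is best possible.
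In an arbitrary geodesic space, where lines are taken as subsets of the whole space,
any $n$ points either lie on one of their lines or determine at least $n/2000$ lines.
\end{abstract}

A set of $n$ points in the plane, not all on a line, determines at least $n$ lines. This is the
geometric case of a theorem of De Bruijn and Erd\H{o}s~\cite{DBE}. The statement makes sense
in every metric space, once three points are called collinear when one of their triangle inequalities is
tight~\cite{Chvatal}, and Chen and Chv\'atal~\cite{CC} conjectured that it remains true there.

Metric lines can branch, merge, and contain each other, and many unrelated pairs can generate the same line.
Chen, Huzhang, Miao, and Yang~\cite{CHMY} proved the conjecture for large graphs in which no
line properly contains another, through an analysis of the pairs that generate a given line.
In this work we put no restriction on how lines meet, and we prove two linear bounds.
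\begin{itemize}
\item A connected graph on $n$ vertices, with real edge lengths in $[1,W]$ and with no line containing all
the vertices, has at least $n/(2000(W+1))$ lines.
\item In any geodesic space, the pairs of a set of $n$ points generate at least $n/2000$ distinct lines of
the space, unless one of these lines contains the set.
\end{itemize}
The first statement is the Chen-Chv\'atal conjecture, up to a constant factor, for weighted graphs whose edge lengths have
bounded ratio. The second covers all normed spaces, with no dependence on the dimension, and all metric graphs,
with no dependence on the lengths. We do not settle the conjecture itself; Section~\ref{sect.disc} describes what is missing.

In Section~\ref{sect.general} we recall earlier work and define coherent labellings, which let us treat
the two settings together. Section~\ref{sect.pairs} describes the pairs with a common label.
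In Section~\ref{sect.ub} we construct planar graphs with edge lengths arbitrarily close to $1$, no universal line, and
fewer than $5n/2$ lines. In Section~\ref{sect.forks} we bound the number of places
where long geodesics end, merge, or split. In Section~\ref{sect.lb} an extremal argument produces many
such places, and the two bounds follow.

\section{Definitions and general observations}\label{sect.general}

Throughout, $V$ is a metric space with $n \geq 2$ points, and $ab$ denotes the distance between $a$ and $b$. We write
\[ [a_0 a_1 \dots a_k] \quad \text{when} \quad a_0a_k = \sum_{i=0}^{k-1} a_ia_{i+1}; \]
consecutive points are allowed to coincide. Put $I(a,b) = \{p : [apb]\}$ and $R(a,b) = \{p : [abp]\}$.
The {\em line} generated by two distinct points is
\[ \ov{ab} = R(b,a) \cup I(a,b) \cup R(a,b), \]
and it is {\em universal} if it equals $V$. A {\em pair} always consists of two distinct points.

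\begin{conj}\label{conj.cc} (\cite{CC}) A metric space on $n$ points with no universal line has at least $n$ lines.
\end{conj}

Aboulker, Chen, Huzhang, Kapadia, and Supko~\cite{ACHKS} proved the lower bounds $\Omega(\sqrt n)$ in general and
$\Omega(n^{4/7})$ for graphs, and Huang~\cite{Huang} raised both to $\Omega(n^{2/3})$.
Linear bounds are known for spaces with a bounded number of distances~\cite{ACHKS} and for subsets of
the $L_1$ plane~\cite{KP}. The conjecture holds for spaces with distances $1$ and $2$~\cite{Chvatal2},
for chordal graphs~\cite{BBC}, for distance-hereditary graphs~\cite{AK}, and for graphs of diameter three~\cite{MV}.
More can be found in the survey~\cite{Survey}.

A pair $\{a,b\}$ is an {\em edge} if $I(a,b) = \{a,b\}$, and the graph formed by the edges is the {\em skeleton} of $V$.
A {\em geodesic} is a path $p_0, \dots, p_k$ in the skeleton with $[p_0 \dots p_k]$.
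Whenever $[a_0 \dots a_k]$, some geodesic visits these points in this order. In particular, $\ov{ab}$ is
the union of the geodesics through $a$ and $b$. We write $\sep{p}{g}{q}$ when every geodesic from $p$ to $q$ contains $g$.
The next fact follows directly from the definitions, and part (a) will be used without mention.

\begin{fact}\label{fact.basic} In any finite metric space,

(a) $[a_0 \dots a_k]$ remains true if we reverse the sequence, delete terms, or insert a point of $I(a_i,a_{i+1})$
between $a_i$ and $a_{i+1}$;

(b) if $[apb]$, $[bpc]$, $[cpa]$, and $p \notin \{a,b,c\}$, then $c \notin \ov{ab}$;

(c) if $\sep{p}{g}{q}$, then $I(p,q) = I(p,g) \cup I(g,q)$, and $\sep{p'}{g}{q'}$ for all $p' \in I(p,g)$ and $q' \in I(g,q)$;

(d) $\sep{p}{g}{q}$ and $\sep{p}{q}{s}$ imply $\sep{p}{g}{s}$.
\end{fact}

Fix a real number $\lambda \geq 0$. A pair $\{a,b\}$ is {\em long} if $ab > \lambda$.
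Let $h = h(\lambda)$ be the largest number of points on a geodesic of length at most $\lambda$.
Thus $h(0) = 1$, and a geodesic with $jh$ edges has length greater than $j\lambda$ for every $j \geq 1$.

\begin{defi} Let every pair in $V$ carry a label, and call two pairs {\em equivalent} if they have the same label.
The labelling is {\em $\lambda$-coherent} if any equivalent pairs $\{a,b\}$ and $\{c,d\}$ satisfy the following.
\begin{enumerate}
\item $\ov{ab} = \ov{cd}$.
\item If $\{a,b\}$ is long, then no geodesic through $c$ and $d$ uses an edge between $R(b,a)$ and $R(a,b)$,
except possibly $\{a,b\}$ itself.
\end{enumerate}
\end{defi}

A {\em geodesic space} is a metric space $X$ in which any two points are joined by an isometric copy of a
real interval. Lines in $X$ are defined by the same formula as in $V$.

\begin{fact}\label{fact.coherent}
(a) If no edge is longer than $\lambda$, then labelling each pair by its line is $\lambda$-coherent.

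(b) If $V$ is a subspace of a geodesic space $X$, then labelling each pair by its line in $X$ is $0$-coherent.
\end{fact}

\begin{proof} The first condition is clear in both cases. Let $p \in R(b,a)$ and $q \in R(a,b)$.

(a) We have $pq \geq pb - bq = ab + pa - bq$, and symmetrically $pq \geq ab + bq - pa$. Hence
\begin{equation}\label{eq.chord} pq \geq ab, \end{equation}
and $\{p,q\}$ is not an edge when $\{a,b\}$ is long.

(b) Suppose that $\{p,q\} \neq \{a,b\}$ is an edge of a geodesic through a pair equivalent to $\{a,b\}$. By symmetry we may assume $p \neq a$.
A segment of $X$ from $p$ to $q$ lies in the line of that pair in $X$, which is the line of $\{a,b\}$ in $X$.
Taken in $X$, the sets $R(b,a)$ and $I(a,b) \cup R(a,b)$ are closed, cover this line, and meet only in $a$.
The segment is connected and meets both sets, so it contains $a$. Then $a \in I(p,q) - \{p,q\}$, a contradiction.
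\end{proof}

In Sections~\ref{sect.pairs}, \ref{sect.forks}, and~\ref{sect.lb} we work with a fixed $\lambda$-coherent labelling that uses
$m$ labels. Note that $V$ has at most $m$ lines.

\section{Which pairs have the same label?}\label{sect.pairs}

Pairs generating the same line were classified in \cite{CHMY} for the graphs considered there, and more generally in
\cite{ACHKS} and \cite{Huang}. Coherence adds that the ends of a long pair act as cut vertices.

\begin{lem}\label{lem.pass} Let $\{a,b\}$ be long, and let $P$ be a geodesic through a pair equivalent to $\{a,b\}$.
If $P$ contains $p \in R(b,a)$ and $q \in I(a,b) \cup R(a,b)$, then the part of $P$ from $p$ to $q$ contains $a$.
\end{lem}

\begin{proof} We have $P \subseteq \ov{ab}$. If that part avoids $a$, it has an edge from some
$p' \in R(b,a) - \{a\}$ to some $q' \neq a$ in $I(a,b) \cup R(a,b)$. Coherence excludes $q' \in R(a,b)$.
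If $q' \in I(a,b)$, then $[p'aq']$, so $\{p',q'\}$ is not an edge.
\end{proof}

\begin{lem}\label{lem.inherit} Let $\{a,b\}$ be long and equivalent to $\{c,d\}$.

(a) If $d \in R(a,b)$, then $[pabd]$ for every $p \in R(b,a)$.

(b) If $[abcd]$, then $\sep{p}{b}{c}$ for every $p \in I(a,b) \cup R(b,a)$, and $\sep{p}{a}{c}$ for every $p \in R(b,a)$.
\end{lem}

\begin{proof} (a) Since $p \in \ov{cd}$, some geodesic contains $p$, $c$, and $d$. By Lemma~\ref{lem.pass}, used for both ends of $\{a,b\}$, its part from
$p$ to $d$ contains $a$ and $b$. They come in this order because $[pab]$.

(b) We have $[pbcd]$, by (a) if $p \in R(b,a)$ and trivially if $p \in I(a,b)$. So every geodesic from $p$ to $c$ extends
to a geodesic through $c$ and $d$, and Lemma~\ref{lem.pass} applies.
\end{proof}

\begin{lem}\label{lem.beyond} If $\ov{ab} = \ov{cd}$ and $c, d \in R(a,b)$, then $[abcd]$ or $[abdc]$.
\end{lem}

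\begin{proof} Otherwise, since $b \in \ov{cd}$, we have $[cbd]$ with $b \notin \{c,d\}$. Now
Fact~\ref{fact.basic}(b) gives $a \notin \ov{cd}$, which is false.
\end{proof}

Two equivalent long pairs {\em cross} if no geodesic contains both of them; each of the two is then called {\em crossed}.
This is the purple relation of~\cite{Huang}, and the following lemma is essentially contained there.

\begin{lem}\label{lem.cross} If $\{a,b\}$ and $\{c,d\}$ cross, then the four points are distinct,
$c, d \in I(a,b)$, $a, b \in I(c,d)$, $ab = cd$, and $R(a,b) = \{b\}$.
\end{lem}

\begin{proof} Suppose $d \in R(a,b)$. If $c \in R(b,a)$, then $[cabd]$ by Lemma~\ref{lem.inherit}(a); if $c \in I(a,b)$, then $[acbd]$;
and if $c \in R(a,b)$, then Lemma~\ref{lem.beyond} applies. In each case the pairs do not cross. By symmetry, each pair lies in the interval of the
other and the pairs are disjoint. Both $2ab$ and $2cd$ are equal to $ac+cb+bd+da$.
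Finally, a point $q \in R(a,b) - \{b\}$ would satisfy $[cbq]$ and $[dbq]$. As $[cbd]$, it would not be on $\ov{cd}$.
\end{proof}

\begin{lem}\label{lem.few_crossed} At most $2m$ points belong to a crossed pair $\{a,b\}$ with $ab > 2\lambda$.
\end{lem}

\begin{proof} Call a long pair $\{a,c\}$ a {\em side} if there are $b$ and $d$ such that $\{a,b\}$ and $\{c,d\}$ cross.
If these pairs cross and $ab > 2\lambda$, then $ac + ad = cd > 2\lambda$, so $a$ belongs to a side.
It is therefore enough to show that equivalent sides are equal.

Let $\{a,c\}$ be a side, with $b$ and $d$ as above, and let $e$ belong to a pair equivalent to $\{a,c\}$.
If $e \in R(c,a)$, then Lemma~\ref{lem.inherit}(a) gives $[bcae]$, so $e \in R(b,a) = \{a\}$.
Similarly, $e \in R(a,c)$ implies $e = c$. Hence $e \in I(a,c)$.
So each of two equivalent sides lies in the interval of the other. They do not cross, because $b \in R(a,c) - \{c\}$.
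Thus they lie on one geodesic, and they are equal.
\end{proof}

Consider two ordered pairs on a common geodesic. They are {\em parallel} if they point in the same direction along it, and
{\em opposite} otherwise. They are {\em apart} if the two subpaths they span have no point in common.
These notions depend only on the distances among the points, and not on the geodesic.

\begin{lem}\label{lem.three} Suppose that three equivalent long ordered pairs are pairwise opposite, and no two are apart.
Then they have a common first point or a common second point. If this point is $t$ and their other points are $y_1$, $y_2$, $y_3$,
then every pair equivalent to them can be written as $\{c,d\}$ so that $[y_itcd]$ for some $i$.
\end{lem}

\begin{proof} Let the pairs be $(a_i,b_i)$. Define $f(p) = -a_1p$ on $R(b_1,a_1)$ and $f(p) = a_1p$ on $I(a_1,b_1) \cup R(a_1,b_1)$.
On a geodesic through $a_1$ and $b_1$, this is the signed distance from $a_1$. So $f(a_j) - f(b_j) = a_jb_j$ for $j = 2,3$.
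By Lemma~\ref{lem.pass}, each edge of a geodesic from $a_j$ to $b_j$ has both ends in one of the two sets defining $f$, so
$f$ changes along the edge by at most its length. It follows that $f$ is strictly decreasing along every geodesic from $a_j$ to $b_j$.
Hence the subpaths spanned by the opposite pairs $(a_2,b_2)$ and $(a_3,b_3)$ share no edge. The same holds for any two of the pairs.

As they are not apart, any two of the pairs share either the first point or the second point, but not both, and the shared point is between the other two.
So all three share the same end $t$, and $[y_ity_j]$ for $i \neq j$.

Let $e$ belong to an equivalent pair, and suppose $e \notin R(y_i,t)$. Let $j \neq i$. If $e \in I(y_i,t)$, then $[y_jte]$.
If $e \in R(t,y_i)$, then $[y_jty_ie]$ by Lemma~\ref{lem.inherit}(a). So $e$ lies in at least two of the three sets $R(y_j,t)$.
One of these sets therefore contains both points of the equivalent pair, and Lemma~\ref{lem.beyond} completes the proof.
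\end{proof}

\section{Lines in weighted graphs --- upper bound}\label{sect.ub}

A connected graph with positive edge lengths is a metric space under the shortest path distance.
The following construction shows that no superlinear bound is possible once the lengths are allowed to vary at all.

\begin{thm}\label{thm.ub} For every $W > 1$ and every odd $n \geq 3$, there is a planar graph on $n$ vertices, with maximum degree at most $3$ and
edge lengths in $[1,W]$, that has no universal line and fewer than $5n/2$ lines.
\end{thm}

\begin{proof} Let $n = 2k+1$ and $0 < c_1 < \dots < c_k < \min(1, W-1)$. Take two paths $P = p_0, \dots, p_k$ and $Q = q_0, \dots, q_k$
with edges of length $1$, disjoint except that $p_0 = q_0$. For $1 \leq i \leq k$, join $p_i$ to $q_i$ by an edge of length $1 + c_i$.
Then $p_ip_j = q_iq_j = |i-j|$, and
\[ p_iq_j = |i-j| + 1 + c_{\min(i,j)} \quad \text{for } i, j \geq 1. \]
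Let $0 \leq i<j$ and $l \geq 1$. The point $q_l$ is not between $p_i$ and $p_j$, and a comparison of fractional parts shows that
$q_l \in \ov{p_ip_j}$ if and only if $l \leq i$. Up to exchanging $P$ and $Q$, the lines are therefore
\begin{align*}
\ov{p_ip_j} &= P \cup \{q_1, \dots, q_i\} && (0 \leq i < j \leq k),\\
\ov{p_iq_j} &= \{p_i\} \cup \{q_i, \dots, q_k\} && (1 \leq i < j \leq k),\\
\ov{p_iq_i} &= \{p_i, \dots, p_k\} \cup \{q_i, \dots, q_k\} && (1 \leq i \leq k).
\end{align*}
None is universal, and there are at most $2k + 2(k-1) + k$ of them.
\end{proof}

With all lengths equal to $1$, the same graph has at least $\binom{k}{2}$ lines, since the lines $\ov{p_iq_j}$ with $1 \leq i<j$ are then distinct.

\section{Terminal pairs, junctions, and forks}\label{sect.forks}

An ordered pair $(y,t)$ is {\em rooted} if $yt > 2\lambda$ and $R(t,y) = \{y\}$.
If $xt > 2\lambda$ and $y$ is a point of $R(t,x)$ farthest from $t$, then $(y,t)$ is rooted.
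If $(y,t)$ is rooted and $t' \in R(y,t)$, then $(y,t')$ is rooted as well. We begin by discarding a few points.

\begin{lem}\label{lem.S} There is a set $S \subseteq V$ with $|V - S| \leq 4m$ such that

(S1) for every pair in $S$ and every $t \in S$, some equivalent pair lies in $S - \{t\}$;

(S2) every rooted pair $(y,t)$ with $t \in S$ is equivalent to a rooted pair $(y',t')$ with $t' \in S - \{t\}$;

(S3) no rooted pair $(y,t)$ with $t \in S$ is crossed.
\end{lem}

\begin{proof} Start from $V$ and delete the points counted in Lemma~\ref{lem.few_crossed}; this gives (S3).
As long as (S1) or (S2) fails for some pair and some $t$, delete $t$.
After a failure of (S1), the label in question no longer occurs on pairs in $S$.
After a failure of (S2), it no longer occurs on rooted pairs with second point in $S$.
So each label causes at most two of these deletions.
\end{proof}

We fix such a set $S$ from now on.

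\begin{defi} A {\em successor} of an ordered pair $(y,t)$ with $t \in S$ is a point $q \in S - \{t\}$ such that $\sep{y}{t}{q}$ and
$I(t,q) \cap S = \{t,q\}$. The pair is {\em terminal} if it has no successor.
\end{defi}

If $\sep{y}{t}{q}$ with $q \in S - \{t\}$, then a point of $(I(t,q) \cap S) - \{t\}$ nearest to $t$ is a successor, by Fact~\ref{fact.basic}(c).
So for a terminal pair there is no such $q$ at all.

\begin{lem}\label{lem.terminal} There are at most $2m$ rooted terminal pairs.
\end{lem}

\begin{proof} Let $(y,t)$ and $(y',t')$ be distinct equivalent rooted terminal pairs. By (S3) they lie on a common geodesic.
If they are parallel, then $y = y'$ because both are rooted, and we may assume $[ytt']$ with $t \neq t'$.
Lemma~\ref{lem.pass} gives $\sep{y}{t}{t'}$, a contradiction. So they are opposite.
If they are apart, then $[ytt'y']$ with $t \neq t'$, and Lemma~\ref{lem.inherit}(b) gives the same contradiction.

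Suppose that three such pairs have the same label, and apply Lemma~\ref{lem.three}. Opposite rooted pairs cannot share
their first point, so the three pairs have the form $(y_i,t)$. Let $(y',t')$ be given by (S2). For some $i$ we have $[y_itt'y']$ or $[y_ity't']$.
The latter is impossible since $(y',t')$ is rooted. The former gives $\sep{y_i}{t}{t'}$, although $(y_i,t)$ is terminal.
\end{proof}

For $y \in V$, let $S_y$ be the set of all $t \in S$ for which $(y,t)$ is rooted, and write $t \preceq t'$ when $\sep{y}{t}{t'}$.
By Fact~\ref{fact.basic}(c) and (d), this is a partial order on $S_y$ in which the predecessors of each element form a chain.
We view it as a forest whose roots are the minimal elements. Its leaves are exactly those $t \in S_y$ for which $(y,t)$ is terminal.

\begin{defi} A point $q \in S$ is a {\em junction} if there are $y \in V$ and $p \in S \cap I(y,q)$ such that
$yq > 2\lambda$, $\{p,q\}$ is an edge, and $\sep{y}{p}{q}$ fails.
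\end{defi}

\begin{lem}\label{lem.junction} There are at most $4m$ junctions.
\end{lem}

\begin{proof} Let $q$, $y$, $p$ be as in the definition. By Fact~\ref{fact.basic}(c) we may replace $y$ by any point of $R(q,y)$, so we may assume $q \in S_y$.
Suppose $q$ has a parent $s$ in this forest. Then $p \neq s$, and $p \notin I(y,s)$ because $\{p,q\}$ is an edge.
So $p \in I(s,q)$, which gives $p \in S_y$ and $s \preceq p$. As $p$ is not a descendant of $q$, the point $s$ has another child.

Thus every junction is a root or has a sibling in some forest $S_y$. A forest with $\ell$ leaves has at most $2\ell$ such nodes,
and by Lemma~\ref{lem.terminal} the forests have at most $2m$ leaves in total.
\end{proof}

\begin{defi} A point $g \in S$ is a {\em fork} if there is $z \in S$ with $zg > \lambda$ such that

(F1) $(z,g)$ has at least two successors;

(F2) no $p \in R(z,g) - \{g\}$ satisfies $R(z,g) \subseteq I(g,p) \cup R(g,p)$.

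\noindent For each fork $g$ we fix such a point $z = z(g)$ as far from $g$ as possible.
The fork is {\em backed} if $[zgcd]$ for some pair $\{c,d\}$ equivalent to $\{z,g\}$ with $c \in S - \{g\}$.
\end{defi}

\begin{lem}\label{lem.unbacked} At most $6m$ forks are not backed.
\end{lem}

\begin{proof} We first note that, for a fork $g$ with $z = z(g)$,
\begin{equation}\label{eq.farthest}
\text{no pair $\{c,d\}$ equivalent to $\{z,g\}$ has $[gzcd]$ and $c \in S - \{z\}$.}
\end{equation}
Otherwise $R(c,g) = R(z,g)$ by Lemma~\ref{lem.inherit}(a), and every successor of $(z,g)$ is a successor of $(c,g)$ by
Lemma~\ref{lem.inherit}(b). This contradicts the choice of $z$.

The digraph on the forks with arcs $g \to z(g)$ has outdegrees at most $1$, so it has a proper colouring with three colours.
Let $g \neq g'$ be forks of the same colour, neither of them backed, such that $(z,g)$ and $(z',g')$ are equivalent,
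where $z = z(g)$ and $z' = z(g')$. Since $R(z,g) \neq \{g\}$, these pairs lie on a common geodesic.

Suppose they are parallel, say with $g'$ after $g$. The point $z'$ is not after $g$, since $g$ is not backed, and $z' \neq g$ by the colouring.
So $z' \in (I(z,g) \cup R(g,z)) - \{g\}$. Any $q \in R(z,g)$ lies on a geodesic through $z'$ and $g'$.
By Lemma~\ref{lem.pass}, this geodesic reaches both $q$ and $g'$ from $z'$ by way of $g$.
Hence $q \in I(g,g') \cup R(g,g')$, which contradicts (F2).

So the pairs are opposite. They are not apart: $[zgg'z']$ would make $g$ backed, and $[gzz'g']$ with $z \neq z'$ would contradict (\ref{eq.farthest}).
If there were three such forks with one colour and one label, then by Lemma~\ref{lem.three} they would have the same point $z$.
Applying the last part of that lemma to an equivalent pair in $S - \{z\}$, which exists by (S1), we would contradict (\ref{eq.farthest}).
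\end{proof}

A single label can serve many backed forks. We count them through other labels, by following a geodesic out of
the fork and turning at later forks according to a fixed rule.

\begin{lem}\label{lem.backed} At most $2m$ forks are backed.
\end{lem}

\begin{proof} For a backed fork $g$, with $z$ and $c$ as in the definition, put
\[ Z(g) = (I(z,g) \cup R(g,z)) - \{g\}, \]
and let $a(g)$ be a point of $(I(g,c) \cap S) - \{g\}$ nearest to $g$. By Lemma~\ref{lem.inherit}(b),
\begin{equation}\label{eq.turn}
\text{$a(g)$ is a successor of $(p,g)$ for every $p \in Z(g)$.}
\end{equation}

We assign to $g$ an ordered pair $(y,t)$ in $S$. By (F1), the pair $(z,g)$ has a successor $b \neq a(g)$.
Let $y \in S$ be as far from $z$ as possible subject to $\sep{b}{z}{y}$, where $y = z$ is allowed. Then $\sep{y}{g}{b}$ by Fact~\ref{fact.basic}(d).
Set $t_0 = g$ and $t_1 = b$. For $i \geq 1$, stop if $(y,t_i)$ is terminal, and otherwise let $t_{i+1}$ be a successor of $(y,t_i)$, subject to the following rule.
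\begin{equation}\label{eq.rule}
\text{If $t_i$ is a backed fork and $y \in Z(t_i)$, then $t_{i+1} = a(t_i)$.}
\end{equation}
By (\ref{eq.turn}) the rule can be obeyed, and the process does not stop at such a point $t_i$. Let $t = t_k$ be the last point. We record four properties.

(i) {\em Every geodesic from $y$ to $t$ contains $z, t_0, \dots, t_k$. Consequently $I(g,t) \cap S = \{t_0, \dots, t_k\}$ and
$I(y,g) \cup R(t,y) \subseteq Z(g) \cup \{g\}$.} This follows from Fact~\ref{fact.basic}(c) and (d).

(ii) {\em Both $(y,t)$ and $(t,y)$ are terminal.} The first is so by construction. A successor $q$ of $(t,y)$ would satisfy $\sep{b}{y}{q}$, hence $\sep{b}{z}{q}$, against the choice of $y$.

(iii) {\em The pair $\{y,t\}$ is long and is not crossed.} It is long because $yt > zg$. Suppose it crosses $\{p,q\}$. Then $p, q \in I(y,g) \cup I(g,t)$,
and they lie in the same one of these two intervals, as otherwise one geodesic contains all four points.
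If both are in $I(y,g)$, then $pq \leq pg + gq < pt + tq$, whereas $t \in I(p,q)$. The other case is symmetric.

(iv) {\em The point $a(g)$ is not on $\ov{yt}$.} It belongs to $R(y,g) - \{g\}$, so it could only lie in the part $I(g,t) \cup R(y,t)$ of the line.
By (i) we would then have $b \in I(g,a(g))$, which is impossible because $a(g)$ is a successor different from $b$.

Now let $g \neq g'$ be backed forks whose pairs $(y,t)$ and $(y',t')$ are equivalent. By (iii) the pairs lie on a common geodesic,
and by (i) it contains $g$ and $g'$. Suppose the pairs are parallel, say with $g'$ after $g$. Then $y$ comes before $g'$, so $y \in Z(g')$ by (i).
If $g'$ is not after $t$, then $g' = t_i$ for some $i \geq 1$, and (\ref{eq.rule}) gives $a(g') \in I(y,t)$.
If $g'$ is after $t$, then (\ref{eq.turn}) gives $a(g') \in R(y,g') \subseteq R(y,t)$.
In both cases $a(g') \in \ov{yt} = \ov{y't'}$, contrary to (iv).

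So the pairs are opposite. By (ii) and Lemma~\ref{lem.inherit}(b), they are not apart.
If three of them had the same label, Lemma~\ref{lem.three} and (S1) would give one of them, $\{e,s\}$, and an equivalent pair $\{p,q\} \subseteq S - \{s\}$ with $[espq]$.
Then $\sep{e}{s}{p}$, again contrary to (ii).
\end{proof}

\section{Lines in weighted graphs and geodesic spaces --- lower bound}\label{sect.lb}

For distinct points $r$ and $c$, let $U(r,c) = \{u \in V : uc < ur\}$.
If all these sets are small, then the space is nearly equilateral. We deal with this case in the appendix, where the following lemma is proved.

\begin{lem}\label{lem.equilateral} If $|U(r,c)| < n/16$ for all $r \neq c$, then $V$ has at least $n/4$ lines.
\end{lem}

A geodesic is {\em convex} if it is the only geodesic between its ends. Subpaths of convex geodesics are convex.
The partial order in the next proof comes from~\cite{ACHKS}.

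\begin{lem}\label{lem.runs} Each set $U = U(r,c)$ can be partitioned into at most $2m$ convex geodesics.
\end{lem}

\begin{proof} Write $u \leq u'$ when $[ruu']$, and say that $u'$ {\em covers} $u$ if in addition $\{u,u'\}$ is an edge.
If $u \in U$ and $u \leq u'$, then $u'c \leq u'u + uc < u'r$, so $u' \in U$.
For $u, u' \in U$ we have $uu' \leq uc + cu' < ur + ru'$. Hence $\ov{ru} \cap U$ consists of the points of $U$ comparable with $u$.

Draw an arc from $u \in U$ to $p$ if $p$ is the only point covering $u$, and $u$ is the only point of $U$ covered by $p$.
The arcs split $U$ into disjoint paths. A geodesic between the ends of such a path is a sequence of covers, so it is the path itself.
It remains to count the points with no outgoing arc.

The points $u \in U$ with a given line $\ov{ru}$ form a chain, and at most $m$ points are at the top of their chains.
For any other $u$ there is $u' > u$ with $\ov{ru'} = \ov{ru}$. Every cover $p$ of $u$ is comparable with $u'$, so $p \leq u'$. Hence every $q \in U$ with $q < p$ is comparable with $u$, and so
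\begin{equation}\label{eq.below} q \in U \text{ and } q < p \text{ imply } q \leq u. \end{equation}
In particular, $p$ covers no other point of $U$. If $u$ has no outgoing arc, it therefore has at least two covers; call one of them $p(u)$.

We claim that the lines $\ov{r\,p(u)}$ are distinct. Otherwise there are two such points $w \neq u$ with the same line, and we may assume $p(w) \leq p(u)$.
Equality is excluded by the last paragraph, so $p(w) \leq u$ by (\ref{eq.below}). A second cover of $u$ is then comparable with $p(w)$ but not with $p(u)$, a contradiction.
So at most $2m$ points have no outgoing arc.
\end{proof}

We can now prove the main theorem. The choice of a flattest triangle below is inspired by Kelly's proof of the Sylvester-Gallai theorem
and by its metric version due to Chen~\cite{Chen}. Here the choice is made separately for each of many short geodesics.

\begin{thm}\label{thm.main} Suppose that no long pair joined by a convex geodesic generates a universal line.
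Then every $\lambda$-coherent labelling uses at least $n/(2000\,h(\lambda))$ labels.
\end{thm}

\begin{proof} By Lemma~\ref{lem.equilateral} we may assume that some set $U = U(r,c)$ has at least $n/16$ points.
A {\em window} is a subpath with $4h$ edges of one of the geodesics given by Lemma~\ref{lem.runs}.
There are at least $|U| - 8hm$ windows. Each point lies in at most $4h+1$ windows and is an end of at most two.

A window is {\em good} if it is contained in $S$ and has no junction and no fork.
By Lemmas~\ref{lem.S}, \ref{lem.junction}, \ref{lem.unbacked}, and~\ref{lem.backed}, this rules out at most $16m$ points. So the number of good windows is at least
\begin{equation}\label{eq.good} |U| - 8hm - 16m(4h+1). \end{equation}

We assign a rooted terminal pair to each good window. Let its ends be $u$ and $v$. Among the points outside $\ov{uv}$, which exist by assumption, choose $x$ minimizing
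\[ \delta(x) = uv - |xu - xv|, \]
and name the ends so that $xv \leq xu$. We call $u$ the {\em head} of the window. Since $xu \geq uv/2 > 2\lambda$, there is $y \in R(u,x)$ with $u \in S_y$.
Choose a leaf $t$ of $S_y$ with $u \preceq t$, and assign $(y,t)$ to the window.

Fix a pair $(y,t)$ that is assigned to some window. The heads of its windows lie on every geodesic from $y$ to $t$. Let $u_1$ be the head closest to $y$.

{\em Claim. Every window assigned to $(y,t)$ contains $u_1$ or $t$, or has its head within distance $2\lambda$ of $t$.}

Suppose that the window $v = p_0, p_1, \dots, p_{4h} = u$ is a counterexample, and let $x$ be the point chosen for it.
Let $g = p_j$ be its first point in $I(y,u)$, so that $[y\,p_j \dots p_{4h}]$.
As $\sep{y}{u_1}{u}$ and $u_1$ is not in the window, we have $u_1 \in I(y,g) - \{g\}$. In particular $yg > 2\lambda$.
The window has no junction, so $\sep{y}{p_i}{p_{i+1}}$ for $j \leq i < 4h$. Therefore
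\begin{equation}\label{eq.g} \sep{y}{g}{u} \quad \text{and} \quad \sep{y}{g}{t}. \end{equation}
If $g = v$, then $x \in I(y,u) = I(y,v) \cup I(v,u) \subseteq \ov{uv}$, which is false. So $j \geq 1$, and neither $v$ nor $a = p_{j-1}$ is in $I(y,u)$.
Also $v \notin I(u,t)$, since otherwise $[yxuv]$. As $\sep{y}{u}{t}$, we conclude that $v \notin I(y,t)$.

Write $\Delta(p,q,s) = pq + qs - ps$. From $[yxut]$ we get
\[ \Delta(y,v,t) + \Delta(v,u,t) = \Delta(y,v,u) \leq \Delta(x,v,u) = \delta(x). \]
The first term is positive, so $\delta(t) \leq \Delta(v,u,t) < \delta(x)$. By the choice of $x$, the point $t$ is on $\ov{uv}$.
It is not in $I(u,v)$, which is the window, and it is not in $R(u,v)$, because $v \notin I(u,t)$. Hence $[vut]$, and so $[vagut]$.

We show that $g$ is a fork, with $t$ in the role of $z$. We have $ta > tg \geq tu > 2\lambda$. Since $a$ is not a junction, $\sep{t}{g}{a}$, so $a$ is a successor of $(t,g)$.
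By (\ref{eq.g}) we have $\sep{t}{g}{u_1}$, so there is also a successor in $I(g,u_1) \subseteq I(y,u)$, and it is not $a$. This is (F1).

For (F2), note that $a, y \in R(t,g)$, and suppose that both lie in $I(g,p) \cup R(g,p)$ for some $p \in R(t,g) - \{g\}$.
Because $\{g,a\}$ is an edge, $a \in I(g,p)$. Because $R(t,y) = \{y\}$, we have $p \in I(g,y)$.
Hence $a \in I(g,y) \subseteq I(y,u)$, which is false. So $g$ is a fork in a good window, and this contradiction proves the claim.

A geodesic of length at most $2\lambda$ has at most $2h$ points. By the claim, each pair is assigned to at most $2(4h+1) + 4h$ windows.
Lemma~\ref{lem.terminal} and (\ref{eq.good}) now give
\[ n/16 \leq |U| \leq 8hm + 16m(4h+1) + 2m(12h+2) \leq 116\,hm. \qedhere \]
\end{proof}

\begin{thm}\label{thm.graphs} Let $\lambda$ be the largest length of an edge of $V$. If the skeleton has no bridge, and in particular if there is no universal line,
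then $V$ has at least $n/(2000\,h(\lambda))$ lines. Consequently, a connected graph on $n \geq 2$ vertices with edge lengths in $[1,W]$
has a universal line or at least $n/(2000(W+1))$ lines.
\end{thm}

\begin{proof} A bridge of the skeleton generates a universal line. Suppose that a long pair $\{a,b\}$ is joined by a convex geodesic and $\ov{ab} = V$.
By (\ref{eq.chord}), an edge leaving $R(b,a)$ ends in $I(a,b)$. So it starts at $a$ and is the first edge of that geodesic, which is therefore a bridge.
Thus, if there is no bridge, Theorem~\ref{thm.main} applies to the labelling of Fact~\ref{fact.coherent}(a).
In a graph with edge lengths in $[1,W]$, every edge of the skeleton has length in $[1,W]$, so $h(\lambda) \leq W+1$.
\end{proof}

\begin{thm}\label{thm.geodesic} Let $V$ be a set of $n \geq 2$ points in a geodesic space $X$. Consider the lines of $X$ generated by the pairs in $V$.
Either one of them contains $V$, or there are at least $n/2000$ of them.
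\end{thm}

\begin{proof} Apply Theorem~\ref{thm.main} with $\lambda = 0$ to the labelling of Fact~\ref{fact.coherent}(b).
\end{proof}

\section{Discussions}\label{sect.disc}

Theorems~\ref{thm.ub} and~\ref{thm.graphs} determine the order of the least number of lines for each fixed $W > 1$.
Theorem~\ref{thm.geodesic} also has the right order, as $n-1$ collinear points and one further point in the plane show.
We have not tried to optimize the constants.

\begin{ques} Does Theorem~\ref{thm.geodesic} hold with $n$ in place of $n/2000$?
\end{ques}

Every finite metric space embeds isometrically in a geodesic space, for instance in $\ell_\infty^n$.
So Theorem~\ref{thm.geodesic} applies to every space in Conjecture~\ref{conj.cc}. It does not give a linear bound there,
because different lines of the larger space can meet $V$ in the same set.
This already happens for the four corners of an axis-parallel rectangle in the $L_1$ plane: opposite sides generate the same line of $V$,
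and each is an edge of the kind that coherence forbids for the other.
Any sequence of spaces with no universal line and $o(n)$ lines must have $\Omega(n)$ such coincidences among the lines of the larger space.
After scaling, every finite metric space is a weighted graph with lengths in some interval $[1,W]$, so the linear form of Conjecture~\ref{conj.cc} amounts to the following.

\begin{ques} For graphs with no universal line, can the factor $W+1$ in Theorem~\ref{thm.graphs} be replaced by an absolute constant?
\end{ques}

\appendix

\section{Nearly equilateral spaces}

We prove Lemma~\ref{lem.equilateral}. The argument adapts the one used in~\cite{ACHKS} for spaces with few distances.

\begin{proof} Let $\ell$ be the number of lines. Of the $n^3$ ordered triples $(z,p,q)$, fewer than $n^3/8$ have $zp \neq zq$, and fewer than $n^3/8$ have $pz \neq pq$.
So for some $z$, more than $3n^2/4$ choices of $(p,q)$ satisfy $zp = zq = pq$. In each of them $p$ and $q$ are on one sphere around $z$.
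Hence the largest such sphere $Y$ has more than $3n/4$ points, and the other spheres account for at most $n^2/16$ of the choices.
Scale the metric so that $Y$ has radius $1$. Then all distances in $Y$ are at most $2$, and more than $n^2/3$ pairs in $Y$ have distance $1$.

Fix a line $L$, and let $H$ be the graph on $Y$ formed by the pairs at distance $1$ that generate $L$.
Two neighbours of a vertex in $H$ are collinear with it, so they have distance $2$.
Call a pair {\em wide} if its points have a common neighbour of degree at least $3$ in $H$.

We claim that distinct wide pairs generate distinct lines. Let $\{u,u'\}$ and $\{p,p'\}$ be wide with $\ov{uu'} = \ov{pp'}$, and
let $r$ have distinct neighbours $u$, $u'$, $u''$. As distances in $Y$ are at most $2$, each of the two pairs lies in the interval of the other.
Put $s = pr$. Since $p \in L$, the distance from $p$ to each neighbour of $r$ is $1+s$ or $|1-s|$. Together with $pu + pu' = 2$, this leaves two cases.

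{\em Case 1:} $s \in \{0,2\}$, and $p$ has distance $1$ from every neighbour of $r$.

{\em Case 2:} $0 < s \leq 1$ and $\{pu, pu'\} = \{1-s, 1+s\}$.

\noindent The same alternatives hold for $p'$, and $pu + p'u = 2$ shows that $p$ and $p'$ are in the same case.
In Case 1 we get $u'' \in \ov{pp'} = \ov{uu'}$, although $u$, $u'$, $u''$ have pairwise distance $2$.
In Case 2 the inequality $2 = pp' \leq pr + rp'$ forces $pr = p'r = 1$, and so $\{p,p'\} = \{u,u'\}$. This proves the claim.

For a non-isolated vertex $u$ of $H$, let $D(u)$ be the largest degree of a neighbour of $u$. Then $u$ is in at least $D(u) - 2$ wide pairs, and
\[ \sum_u D(u) \geq \sum_{\{u,r\} \in E(H)} \left( \frac{\deg r}{\deg u} + \frac{\deg u}{\deg r} \right) \geq 2|E(H)|. \]
By the claim, $|E(H)| \leq \ell + n$. Summing over all lines $L$ gives $\ell(\ell+n) > n^2/3$, and so $\ell \geq n/4$.
\end{proof}

\begin{thebibliography}{99}

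\bibitem{ACHKS} P. Aboulker, X. Chen, G. Huzhang, R. Kapadia, and C. Supko, Lines, betweenness and metric spaces,
{\em Discrete Comput. Geom.} 56 (2016), 427--448.

\bibitem{AK} P. Aboulker and R. Kapadia, The Chen-Chv\'atal conjecture for metric spaces induced by distance-hereditary graphs,
{\em European J. Combin.} 43 (2015), 1--7.

\bibitem{BBC} L. Beaudou, A. Bondy, X. Chen, E. Chiniforooshan, M. Chudnovsky, V. Chv\'atal, N. Fraiman, and Y. Zwols,
A De Bruijn-Erd\H{o}s theorem for chordal graphs, {\em Electron. J. Combin.} 22(1) (2015), P1.70.

\bibitem{Chen} X. Chen, The Sylvester-Chv\'atal theorem, {\em Discrete Comput. Geom.} 35 (2006), 193--199.

\bibitem{CC} X. Chen and V. Chv\'atal, Problems related to a de Bruijn-Erd\H{o}s theorem,
{\em Discrete Appl. Math.} 156 (2008), 2101--2108.

\bibitem{CHMY} X. Chen, G. Huzhang, P. Miao, and K. Yang, Graph metric with no proper inclusion between lines, arXiv:1402.5627.

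\bibitem{Chvatal} V. Chv\'atal, Sylvester-Gallai theorem and metric betweenness, {\em Discrete Comput. Geom.} 31 (2004), 175--195.

\bibitem{Chvatal2} V. Chv\'atal, A De Bruijn-Erd\H{o}s theorem for 1-2 metric spaces, {\em Czechoslovak Math. J.} 64 (2014), 45--51.

\bibitem{Survey} V. Chv\'atal, A De Bruijn-Erd\H{o}s theorem in graphs?, arXiv:1812.06288.

\bibitem{DBE} N. G. de Bruijn and P. Erd\H{o}s, On a combinatorial problem, {\em Indag. Math.} 10 (1948), 421--423.

\bibitem{Huang} C. Huang, Improved lower bound towards Chen-Chv\'atal conjecture, arXiv:2310.15058.

\bibitem{KP} I. Kantor and B. Patk\'os, Towards a de Bruijn-Erd\H{o}s theorem in the $L_1$-metric,
{\em Discrete Comput. Geom.} 49 (2013), 659--670.

\bibitem{MV} M. Matamala and L. Villarroel-Sep\'ulveda, Chen-Chv\'atal conjecture for graphs of diameter 3, arXiv:2512.12047.

\end{thebibliography}

\end{document}
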